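\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\BCH}{\operatorname{BCH}}
\newcommand{\ord}{\operatorname{ord}}

\title{An Elementary Proof of the Asymptotic Bounds on Generalized Covering Radii of Binary Primitive BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $e\ge2$ and $r\ge1$ be fixed. Xiong, Yip, and Zullo proved that the
$r$-th generalized covering radius of the binary primitive
$e$-error-correcting BCH code satisfies
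\[
\rho_r\bigl(\BCH(e,m)\bigr)\le(r+1)e-1
\]
once $m$ is large. Their proof applies an explicit Lang--Weil estimate to
a component of a projective variety. We give a short proof that needs no
algebraic geometry and no estimate of Weil type. It uses only symmetric
polynomials, power series in one variable, and linear algebra. It also
halves the leading term, as $r$ grows, of the best previous threshold
for $m$.
\end{abstract}

\section{Introduction}

The covering radius of a linear code is the number of parity-check columns
needed, in the worst case, to produce one syndrome. Elimelech, Firer, and
Schwartz \cite{EFS} asked the same question for several syndromes at once.
For a binary linear code $C$, the $r$-th \emph{generalized covering radius}
$\rho_r(C)$ is the least integer $n$ such that any $r$ syndromes lie in the
$\F_2$-span of some set of at most $n$ columns of a parity-check matrix of
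$C$.

Let $e\ge2$, $q=2^m$, and $F=\F_q$, and let $\overline F$ be an algebraic
closure of $F$. For $x\in\overline F$ write
\[
h_e(x)=(x,x^3,\ldots,x^{2e-1}),
\]
and call $x$ the \emph{locator} of this vector. The binary primitive BCH
code $\BCH(e,m)$ has the parity-check columns $h_e(x)$, $x\in F^\times$, so
its syndromes are vectors $s=(s_1,s_3,\ldots,s_{2e-1})\in F^e$. We always
assume $2e-1\le2^{\lceil m/2\rceil}$, in which case every vector of $F^e$
is a syndrome \cite[Lemmas~8 and~9]{AKS}. The locator $0$ may be used
freely, since $h_e(0)=0$.

We use the \emph{BCH bound} in the following form: if
$S\subseteq\overline F^{\times}$ and $1\le|S|\le2e$, then
$\sum_{x\in S}h_e(x)\ne0$. Otherwise squaring would give
$\sum_{x\in S}x^k=0$ for all $1\le k\le2e$, and a Vandermonde determinant
would vanish.

Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}[Xiong--Yip--Zullo \cite{XYZ}]\label{thm:upper}
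For all $e\ge2$ and $r\ge1$ there is an integer $m_0(e,r)$ such that
\[
\rho_r\bigl(\BCH(e,m)\bigr)\le(r+1)e-1
\qquad\text{whenever } m\ge m_0(e,r).
\]
\end{theorem}

The idea is to perturb a decodable syndrome. We fix $e-1$ columns and add
to their sum the $i$-th target syndrome, rescaled by a parameter $t$. The
classical BCH decoder turns the result into a polynomial $f_i(t,X)$ of
degree $e$ in $X$, and decoding succeeds if this polynomial has $e$
distinct roots in $F$. At $t=0$ it succeeds for every $i$. A determinant
argument shows that $0$ cannot be the only such value, and any other one
gives the required columns.

Together with known lower bounds, this yields the two-sided estimate of
\cite{XYZ}.

\begin{theorem}\label{thm:twosided}
Let $e\ge2$ and $r\ge1$. If $m$ is large enough in terms of $e$ and $r$,
then
\[
\max\left\{re,\ \sum_{i=0}^{r-1}\left\lceil\frac{2e-1}{2^i}\right\rceil\right\}
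\le\rho_r\bigl(\BCH(e,m)\bigr)\le(r+1)e-1.
\]
The two sides equal $2e-1$ for $r=1$, and $3e-1$ for $r=2$.
\end{theorem}

Several cases were known before \cite{XYZ}. The case $r=1$ is classical,
and Cohen \cite{Cohen} obtained an explicit range for it by reducing it to
the complete splitting of a polynomial. For $e=2$, the second and third
radii were studied by Yohananov and Schwartz \cite{YS} and by \"Ozbudak and
\"Ozt\"urk \cite{OO}, and Xiong and Yip \cite{XY} treated all $r$ by means
of Weil-type bounds for character sums. Essayag and Zabokritskiy \cite{EZ}
determined the second radius for $e=3$ and all $m\ge5$. Belinsky and
Zabokritskiy \cite{BZ}, extending the construction of \cite{XY}, used $e-1$
locators common to all targets and $e$ more for each target. By a monodromy
analysis they proved Theorem~\ref{thm:upper} for $e\le6$, and up to an
additive term $O_e(1)$ in general.

The work closest to ours is that of Xiong, Yip, and Zullo \cite{XYZ}. They
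found a smooth rational point at infinity on the variety of such
configurations. The Jacobian criterion, Frobenius descent, and B\'ezout's
inequality then provide an absolutely irreducible component of bounded
degree defined over $F$. The existence of an affine rational point on it
comes from the Lang--Weil estimate of Cafure and Matera \cite{CM}, which
rests on the Riemann hypothesis for curves and an effective Bertini
theorem. The revised version of \cite{BZ} sharpens the degree bound for
this component.

We keep the common locators of \cite{XY,BZ}, and our starting value $t=0$
is the point at infinity of \cite{XYZ} in other coordinates. All of the
geometry and the point counting is replaced by two statements, both proved
here in full. Lemma~\ref{lem:locator} is Peterson's decoder \cite{Peterson}
with denominators cleared. Proposition~\ref{prop:split} says that one
completely split specialization forces another. Statements of that kind are
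known consequences of the Chebotarev theorem for function fields, and hence
of Weil's theorem; see, for instance, Micheli \cite[Section~3]{Micheli}. Our
main contribution is a direct proof, which is short because it produces one
further specialization and does not try to count them. It borrows one
device from the method of Stepanov \cite{Stepanov} and Bombieri
\cite{Bombieri}: terms whose orders of vanishing differ modulo a power of
the characteristic cannot cancel.

Section~\ref{sec:lower} recalls the lower bounds. The whole proof of
Theorem~\ref{thm:upper} is in Section~\ref{sec:construction}, which can be
read independently. The resulting value of $m_0(e,r)$ is compared with
earlier ones in Section~\ref{sec:effective}.

\section{Lower bounds}\label{sec:lower}

Both arguments in this section are known \cite{YS,XY,BZ,XYZ}. They are
needed only to pass from Theorem~\ref{thm:upper} to
Theorem~\ref{thm:twosided}.

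\begin{proposition}\label{prop:griesmer}
If $m\ge r$, then
$\rho_r(\BCH(e,m))\ge\sum_{i=0}^{r-1}\lceil(2e-1)/2^i\rceil$.
\end{proposition}

\begin{proof}
Take $\gamma_1,\ldots,\gamma_r\in F$ linearly independent over $\F_2$.
Suppose that $n$ columns span the syndromes $(0,\ldots,0,\gamma_i)$, with
coefficient vectors $v_i\in\F_2^n$. A nonempty sum of the $v_i$ has a
nonzero syndrome whose first $e-1$ coordinates vanish, so it has weight at
least $2e-1$ by the BCH bound for $h_{e-1}$. The Griesmer bound
\cite{Griesmer} states that a binary linear code of dimension $r$ and
minimum distance at least $\delta$ has length at least
$\sum_{i=0}^{r-1}\lceil\delta/2^i\rceil$. Apply it to the span of the
$v_i$.
\end{proof}

\begin{proposition}\label{prop:counting}
If $m>r(re-1)$, then $\rho_r(\BCH(e,m))\ge re$.
\end{proposition}

\begin{proof}
There are $q^{re-1}$ lists of $re-1$ locators in $F$, and the span of the
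corresponding columns contains at most $2^{r(re-1)}<q$ ordered $r$-tuples
of syndromes. So one of the $q^{re}$ tuples is missed.
\end{proof}

\section{The polynomial construction}\label{sec:construction}

We say that a polynomial of degree $e$ over $F$ \emph{splits} if it has $e$
distinct roots in $F$. The first step is to express decodability as
splitting.

\begin{lemma}\label{lem:locator}
Let $d=\binom e2+1$. There is a polynomial $\Lambda(w,X)$ over $\F_2$ in
$w=(w_1,w_3,\ldots,w_{2e-1})$ and $X$, monic of degree $e$ in $X$, with the
following properties.
\begin{enumerate}
\item[(i)] If each $w_j$ has weight $j$, then the coefficient of $X^{e-k}$
has weight at most $kd$.
\item[(ii)] For $w\in F^e$, the polynomial $\Lambda(w,X)$ splits if and
only if $w=\sum_{\ell=1}^e h_e(x_\ell)$ for some distinct
$x_1,\ldots,x_e\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $w_{2k}=w_k^2$ for $k\ge1$, $w_0=1$, and $w_k=0$ for $k<0$. A tuple
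$x\in\overline F^{\,e}$ satisfies $\sum_\ell h_e(x_\ell)=w$ if and only if
its elementary symmetric functions solve the linear system
\begin{equation}\label{eq:newton}
\sum_{k=1}^e w_{2j-1-k}\,\sigma_k=w_{2j-1}\qquad(1\le j\le e).
\end{equation}
Indeed, these are Newton's identities of odd index, and together with
$w_{2k}=w_k^2$ they determine $w$ recursively from $\sigma$.

Let $\Delta$ be the determinant of \eqref{eq:newton}, and let $\Delta_k$ be
the numerator of $\sigma_k$ in Cramer's rule. Every term of $\Delta$ has
weight $\sum_j(2j-1)-\sum_k k=\binom e2$, and every term of $\Delta_k$ has
weight $\binom e2+k$. Hence (i) holds for
\[
\Lambda(w,X)=X^e+\sum_{k=1}^e\Delta^{k-1}\Delta_k\,X^{e-k}.
\]

Let $w\in F^e$. If $\Delta(w)\ne0$, then up to order there is exactly one
$x\in\overline F^{\,e}$ with $\sum_\ell h_e(x_\ell)=w$, and the roots of
$\Lambda(w,X)$ are the elements $\Delta(w)x_\ell$. This gives (ii).

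If $\Delta(w)=0$, both conditions in (ii) fail. The first equation of
\eqref{eq:newton} is $\sigma_1=w_1$, so $\Delta_1=w_1\Delta$ and
$\Lambda(w,X)=X^e$, which does not split. Suppose that
$w=\sum_\ell h_e(x_\ell)$ with distinct $x_\ell$. The singular system
\eqref{eq:newton} then has a second solution, so
$w=\sum_\ell h_e(x'_\ell)$ for some $x'\in\overline F^{\,e}$ that is not a
permutation of $x$. By the BCH bound, every nonzero element occurs an even
number of times in the list $x_1,\ldots,x_e,x'_1,\ldots,x'_e$, and
therefore so does $0$. Thus every $x_\ell$ occurs in $x'$, a contradiction.
\end{proof}

The next proposition takes the place of the Lang--Weil estimate. In its
proof, $\ord$ denotes the lowest exponent of $t$ in a Laurent series, and
$\deg$ the highest exponent of $t$ in a Laurent polynomial.

\begin{proposition}\label{prop:split}
Let $d\ge1$ be an integer. Let $f_1,\ldots,f_r\in F[t][X]$ be monic of
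degree $e$ in $X$, with the coefficient of $X^{e-k}$ of degree at most $kd$
in $t$. Call $\tau\in F$ \emph{good} if every $f_i(\tau,X)$ splits. Suppose
that $0$ is good and that
\begin{equation}\label{eq:q}
q\ge8ec^3(e!)^{2r},\qquad\text{where } c=re(e-1)d.
\end{equation}
Then some $\tau\in F^\times$ is good.
\end{proposition}

\begin{proof}
Simple roots lift to power series (Hensel's lemma), so
$f_i=\prod_{j=1}^e(X-y_{ij})$ with $y_{ij}\in F[[t]]$. Give $t$ weight $1$
and give variables $Y_{ij}$ weight $d$. Let $S_e^r$ act by permuting
$Y_{i1},\ldots,Y_{ie}$ for each $i$. The fundamental theorem on symmetric
polynomials gives the following.
\begin{enumerate}
\item[$(*)$] If $\Phi\in F[t,Y]$ is invariant and has weight at most $k$,
then $\Phi(t,y)$ is a polynomial in $t$ of degree at most $k$. Its value at
$\tau\in F$ is $\Phi(\tau,\eta)$, where
$\eta_{i1},\ldots,\eta_{ie}\in\overline F$ are the roots of $f_i(\tau,X)$.
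\end{enumerate}

\emph{Step 1: a polynomial that detects good values.}
By $(*)$, the product
\[
T=\prod_{i=1}^r\ \prod_{j\ne k}\bigl(y_{ij}^{\,q}-y_{ik}\bigr),
\]
taken over ordered pairs $(j,k)$, is a polynomial in $t$ of degree at most
$cq$. For $\tau\in F$, each $\eta_{ij}^{\,q}$ is again a root of
$f_i(\tau,X)$. So $T(\tau)\ne0$ exactly when $\eta_{ij}^{\,q}=\eta_{ij}$
and $\eta_{ij}\ne\eta_{ik}$ for all $i$ and $j\ne k$, that is, when $\tau$
is good.

Assume that $0$ is the only good value. Then $T=(t^{q-1}-1)H$ with
$H\in F[t]$ and $H(0)\ne0$. Put $R=t^{-c(q-1)}H$. Summing a geometric
progression gives
\begin{equation}\label{eq:HR}
H-R=\sum_{\nu=1}^{c}t^{-\nu q}\cdot t^\nu T,
\qquad\text{and}\qquad
\deg R\le c+1-q.
\end{equation}

\emph{Step 2: a small space that does not contain $H$.}
Put $L=2c(e!)^r$, and let $P$ be the power of two with $L<P\le2L$. By
\eqref{eq:q}, $P$ divides $q$. The field $E=F((t^P))$ contains all $P$-th
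powers in $F((t))$, and $1,t,\ldots,t^{P-1}$ is a basis of $F((t))$ over
$E$.

Let $W$ be the $F$-span of the monomials in $t$ and the $y_{ij}$ that have
weight at most $2c$ and contain the factor $t$. A nonzero element
$g=\Phi(t,y)$ of $W$ is a root of
\[
\prod_{\pi\in S_e^r}\bigl(Z-\Phi(t,\pi y)\bigr),
\]
whose coefficients are polynomials in $t$ of degree at most $L$, by $(*)$.
Hence $g$ divides, in $F[[t]]$, the coefficient of the lowest power of $Z$
that occurs. It follows that $1\le\ord g\le L$.

Gaussian elimination now gives a basis of $W$ with distinct orders in
$\{1,\ldots,L\}$. In an $E$-linear combination of this basis, the nonzero
terms have orders that are distinct and nonzero modulo $P$. Such a
combination cannot have order $0$. Writing $V$ for the $E$-span of $W$, we
conclude that
\begin{equation}\label{eq:V}
\dim_E V\le L\qquad\text{and}\qquad H\notin V.
\end{equation}

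\emph{Step 3: $H-R$ is an $E$-linear combination of polynomials in $V$ of
degree at most $c+c(e-1)P$.}
Let $\sum_{\ell<e}b_{i\ell}X^\ell$, with $b_{i\ell}\in F[t]$, be the
remainder of $X^{q/P}$ modulo $f_i$. Then
$y_{ij}^{\,q}=\sum_{\ell<e}b_{i\ell}^{P}\,y_{ij}^{\ell P}$. Expand
\[
\prod_{i=1}^r\ \prod_{j\ne k}
\Bigl(\sum_{\ell=0}^{e-1}B_{i\ell}\,y_{ij}^{\ell P}-y_{ik}\Bigr)
\]
as a polynomial in new variables $B_{i\ell}$. By $(*)$, each of its
coefficients $A$ is a polynomial in $t$ of degree at most $c(e-1)P$. Since
$y_{ij}^{\ell P}\in E$, each $A$ is also an $E$-linear combination of
monomials in the $y_{ik}$ of weight at most $c$. Thus $t^\nu A\in V$ for
$1\le\nu\le c$. Setting $B_{i\ell}=b_{i\ell}^P\in E$ expresses $T$ as an
$E$-linear combination of the coefficients $A$. As $t^{-\nu q}\in E$,
equation \eqref{eq:HR} shows that $H-R$ lies in the $E$-span of the
polynomials $t^\nu A$.

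\emph{Step 4: the determinant.}
Among the polynomials $t^\nu A$, choose a basis $A_1,\ldots,A_n$ of their
$E$-span. By \eqref{eq:V}, $n\le L$ and $H,A_1,\ldots,A_n$ are linearly
independent over $E$. So the matrix whose rows are their coordinates in the
basis $1,t,\ldots,t^{P-1}$ has a nonzero minor $M$ of size $n+1$. All
entries are polynomials in $t$, hence $\deg M\ge0$.

By Step~3, replacing the row of $H$ by the row of $R$ does not change $M$.
The coordinates of a Laurent polynomial are Laurent polynomials of no
larger degree. Therefore
\[
\deg M\le(c+1-q)+L\bigl(c+c(e-1)P\bigr)<ecLP-q\le2ecL^2-q\le0,
\]
where we used $c+1+cL<cLP$, then $P\le2L$, and finally \eqref{eq:q}. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=\binom e2+1$, and let $m$ be so large that \eqref{eq:q} holds. Fix
distinct $a_1,\ldots,a_{e-1}\in F^\times$. Given syndromes
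$s^{(1)},\ldots,s^{(r)}\in F^e$, define
\[
w^{(i)}(t)=\sum_{u=1}^{e-1}h_e(a_u)
+\bigl(s^{(i)}_1t,\ s^{(i)}_3t^3,\ \ldots,\ s^{(i)}_{2e-1}t^{2e-1}\bigr),
\qquad
f_i(t,X)=\Lambda\bigl(w^{(i)}(t),X\bigr).
\]
By Lemma~\ref{lem:locator}(i), the $f_i$ satisfy the degree condition of
Proposition~\ref{prop:split}. By Lemma~\ref{lem:locator}(ii), applied to
the distinct locators $a_1,\ldots,a_{e-1},0$, the value $0$ is good. Hence
some $\tau\in F^\times$ is good, and Lemma~\ref{lem:locator}(ii) provides
$x_{i\ell}\in F$ with $w^{(i)}(\tau)=\sum_{\ell=1}^e h_e(x_{i\ell})$.
Dividing the coordinate of index $2j-1$ by $\tau^{2j-1}$, we obtain
\[
s^{(i)}=\sum_{u=1}^{e-1}h_e(a_u/\tau)+\sum_{\ell=1}^{e}h_e(x_{i\ell}/\tau)
\qquad(1\le i\le r).
\]
These $r$ identities involve at most $e-1+re$ columns in all.
\end{proof}

Theorem~\ref{thm:twosided} now follows from
Propositions~\ref{prop:griesmer} and~\ref{prop:counting}.

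\begin{remark}
The set $\{a_1,\ldots,a_{e-1}\}$ was arbitrary and was chosen before the
syndromes. So the common locators can be prescribed in advance, up to one
scalar factor. Like the earlier proofs, this one does not decide whether
$(r+1)e-1$ is the exact value when $r\ge3$.
\end{remark}

\section{Explicit thresholds and consequences}\label{sec:effective}

The only requirement on $m$ in Section~\ref{sec:construction} was
\eqref{eq:q}. It implies $q\ge4e^2$, hence our standing assumption on $m$,
and also $m\ge r$. With Proposition~\ref{prop:griesmer}, this gives the
following.

\begin{corollary}\label{cor:explicit}
Theorem~\ref{thm:upper} holds with
\[
m_0(e,r)=\left\lceil\log_2\bigl(8ec^3(e!)^{2r}\bigr)\right\rceil,
\qquad
c=re(e-1)\left(\binom e2+1\right).
\]
Moreover, $\rho_1(\BCH(e,m))=2e-1$ for $m\ge m_0(e,1)$, and
$\rho_2(\BCH(e,m))=3e-1$ for $m\ge m_0(e,2)$.
\end{corollary}

Since $c\le re^4/2$, the simpler condition $2^m\ge r^3e^{13}(e!)^{2r}$ is
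also sufficient. The condition in \cite{XYZ} is
$2^m>2\bigl((2e-1)!!\bigr)^{4r}$. For the second radius, the two thresholds
for $m$ compare as follows.

\begin{center}
\begin{tabular}{l|rrrrrrr}
\toprule
$e$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\midrule
$\rho_2(\BCH(e,m))$ & $5$ & $8$ & $11$ & $14$ & $17$ & $20$ & $23$\\
threshold in \cite{XYZ} & $14$ & $33$ & $55$ & $81$ & $108$ & $138$ & $169$\\
$m_0(e,2)$ & $17$ & $32$ & $46$ & $60$ & $74$ & $88$ & $103$\\
\bottomrule
\end{tabular}
\end{center}

The threshold of \cite{XYZ} remains smaller than ours when $r=1$ and
$e\le5$, and when $e=2$ and $r\le3$. The specialized results
\cite{YS,OO,EZ} also reach smaller values of $m$. On the other hand, for
fixed $e$ and growing $r$,
\[
m_0(e,r)=2r\log_2(e!)+O_e(\log r),
\]
whereas the refined threshold of \cite{BZ} is $4r\log_2(e!)+O_e(\log r)$.
For $e=8$ and $r=16$, for example, \cite{XYZ} requires $m\ge1342$ and
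\cite{BZ} requires $m\ge1193$, while Corollary~\ref{cor:explicit} requires
$m\ge540$.

\end{document}
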